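\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\SL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\im}{\operatorname{Image}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{The Foliated Weinstein Conjecture for Tight Leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give conditions on a $3$--dimensional leaf of a contact foliation that force a closed Reeb orbit in its closure, and that apply to tight aspherical leaves. Half a turn of Giroux torsion is enough. Among leaves of finite type, the only exceptions are the contactisations of surfaces. Examples show that both statements are sharp.
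\end{abstract}

\maketitle

\section{Introduction}

The \textbf{Weinstein conjecture} \cite{Wei} predicts a closed orbit for every Reeb flow on a closed manifold. In dimension $3$, Hofer \cite{Ho} established it when the contact structure is overtwisted or $\pi_2\neq0$, and Taubes \cite{Tau} removed both hypotheses. Del Pino and Presas \cite{dPP} showed that its analogue for contact foliations is false, but that Hofer's criteria survive: a leaf that is overtwisted, or has $\pi_2\neq 0$, has a closed orbit in its closure. Related results for other open contact manifolds appear in \cite{Bae,BWZ,MO}. In dimension $3$, these criteria say nothing about tight aspherical leaves.

Our main theorem addresses such leaves. Its terms are defined in Section \ref{sec:notions}.

\begin{theorem}\label{thm:main}
Let $(M^{3+m},\SF^3,\xi^2)$ be a contact foliation with $M$ closed, and let $R$ be the Reeb vector field of any leafwise contact form $\alpha$. Let $\SL$ be a leaf and $N\to\SL$ a connected covering, possibly the identity. Each of the following conditions implies that $R$ has a closed orbit in the closure of $\SL$.
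\begin{itemize}
\item[i.] $N$ contains a half torsion domain, that is, a copy of
\[ \big(\T^2\times[\theta_0,\theta_0+\pi],\ \ker(\cos\theta\,dx+\sin\theta\,dy)\big). \]
\item[ii.] $N$ contains a compact sutured contact manifold whose contact class vanishes in embedded contact homology.
\item[iii.] $N$ is of finite type and is not contactomorphic to the contactisation of a surface.
\end{itemize}
\end{theorem}

Overtwisted manifolds satisfy ii (Lemma \ref{lem:ot}), so the first criterion of \cite{dPP} is a special case. We do not reprove the second one; it is used in the proof of iii, as is Taubes' theorem.

Finite type means that $N$ is closed or that $\xi$ is invariant under translation along cylindrical ends. Nothing is asked of $\alpha$ on the ends. In particular, a leaf of finite type that is not diffeomorphic to an open handlebody always has a closed orbit in its closure. The closest earlier result is due to Colin, Ghiggini and Honda \cite[Theorem 6.1]{CGH}: a taut sutured manifold is a product if it has a contact form without closed orbits that is \textsl{standard near the boundary}. Part iii rests on their computation of sutured embedded contact homology. The new point is to compare that homology with a form over which there is no control at infinity.

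Subsection \ref{ssec:contactisation} realises every contactisation as a leaf of a contact foliation without closed orbits. Together with iii, this settles the foliated Weinstein conjecture for leaves of finite type: such a leaf forces a closed orbit \textsl{if and only if} it is not a contactisation.

Subsection \ref{ssec:sharp} exhibits a contact foliation without closed orbits that has a leaf $\T^2\times(\theta_0,\theta_0+\pi)$. Thus the interval in i cannot be taken open, and smooth tameness cannot replace finite type in iii. It also shows that neither $H_2(\SL)\neq0$ nor the presence of Reeb orbits that are bounded in $\SL$ suffices.

Section \ref{sec:curves} proves the estimate behind all three cases: if there are no closed orbits, there are no large holomorphic curves of bounded energy, whatever their genus. Theorem \ref{thm:main} is deduced in Section \ref{sec:main}.

\section{The notions involved}\label{sec:notions}

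Everything is smooth, and foliations and distributions are oriented and cooriented. We write $\F=\Z/2$ and $\T^k=\R^k/\Z^k$.

\subsection{Contact structures}

\subsubsection{Half torsion}

\begin{lemma}\label{lem:torsion}
If $(N,\xi)$ contains a half torsion domain, then it contains
\[ G=\big(\T^2\times[-\varepsilon,\pi+\varepsilon],\ \ker\alpha_0\big),\qquad \alpha_0=\cos\theta\,dx+\sin\theta\,dy, \]
for some $\varepsilon\in(0,\pi/2)$. If $\xi$ is tight, $\pi_1(G)\to\pi_1(N)$ is injective.
\end{lemma}
\begin{proof}
By Gray stability relative to the domain, the embedding extends to a slightly longer interval. Its interior contains a closed half turn starting at a rational direction, which an element of $SL_2(\Z)$ moves to $[0,\pi]$.

If $\pi_1(G)$ does not inject, the loop theorem gives a compressing disc outside $G$ with boundary a linear curve $c$ on one of the boundary tori. Extend it by a piece of $c\times[-\varepsilon,\pi+\varepsilon]$ up to a level $\theta$ where $c$ is Legendrian. The new disc is tangent to $\xi$ along its boundary, so $\xi$ is overtwisted.
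\end{proof}

\subsubsection{Sutured manifolds and finite type}

Let $(S,\mu)$ be a compact Liouville surface and $\hat S$ its completion. The \textbf{contactisation} of $S$ is $(\hat S\times\R,dz+\mu)$.

A \textbf{sutured contact manifold} \cite{CGHH} is a compact connected $3$--manifold with corners $K$, with a contact form $\beta$ and a decomposition $\partial K=\Sigma_+\cup(\Gamma\times[-C,C])\cup\Sigma_-$. The form $\beta$ restricts to Liouville forms $\mu_\pm$ on $\Sigma_\pm$, and the Reeb flow exits through $\Sigma_+$ and enters through $\Sigma_-$. Near the vertical part, $\beta=dz+e^\tau\beta_0$, where $\tau\le0$ is a collar coordinate and $\beta_0$ is a volume form on the curves $\Gamma$.

The \textbf{completion} $(K^*,\beta)$ is obtained by attaching
\begin{itemize}
\item a top $\Sigma_+\times[C,\infty)$ and a bottom $\Sigma_-\times(-\infty,-C]$, with the forms $dz+\mu_\pm$;
\item a side $[0,\infty)\times\Gamma\times\R$, with the form $dz+e^\tau\beta_0$.
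\end{itemize}
All its closed Reeb orbits lie in $K$.

Let $Z_\pm$ be the Liouville fields of $\hat\Sigma_\pm$. The field $z\partial_z+Z_\pm$ is defined outside $K$ and near $\partial K$, where it points outwards. Cut off its Hamiltonian inside $K$ to get a contact flow $\psi_s$ on $K^*$. Then the sets $K_s=\psi_s(K)$ exhaust $K^*$, and $\psi_s^*\beta=e^s\beta$ outside $K$ for $s\geq0$.

\begin{definition}
A contact $3$--manifold is of \textbf{finite type} if it is closed or contactomorphic to the completion of a sutured contact manifold.
\end{definition}

By convex surface theory (\cite{Gi}, \cite[Section 4]{CGHH}), the open ones are exactly those which, outside a compact set, are the product of a closed surface and a half line, with $\xi$ translation invariant. Moreover $K^*$ is determined by the contact manifold with convex boundary obtained by rounding $K$.

\subsection{Embedded contact homology}

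Let $\lambda$ be a non--degenerate contact form on a closed connected $3$--manifold $Y$, and $j$ a generic compatible complex structure on $\ker\lambda$. The $\F$--complex $ECC^E(Y,\lambda)$ is generated by the admissible orbit sets of action less than $E$, including the empty set $\emptyset$. Its differential counts holomorphic curves in $\R\times Y$, and its homology $ECH^E(Y,\lambda)$ does not depend on $j$ \cite[Theorem 1.3]{HT}.

Two forms $\lambda_+>\lambda_-$ for the same contact structure bound an exact cobordism in the symplectisation. An almost complex structure $J$ on its completion is admissible if it is compatible with the symplectic form and, on the ends, is given by $(\lambda_\pm,j_\pm)$. Suppose that over some open set $\lambda_\pm=k_\pm\gamma$ with $k_\pm$ constant, so that the Liouville form is $e^s\gamma$. This is a \textbf{product region} if there $J|_\xi$ is independent of $s$ and $J\partial_s=f(s)R_\gamma$ with $f>0$. The cylinders over its closed orbits are the \textbf{product cylinders}.

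\begin{theorem}[Hutchings--Taubes {\cite[Theorem 1.9]{HT}}]\label{thm:HT}
For non--degenerate $\lambda_+>\lambda_-$ there are maps $\Phi:ECH^E(Y,\lambda_+)\to ECH^E(Y,\lambda_-)$, compatible with composition of cobordisms. Given an admissible $J$ with $j_\pm$ generic, $\Phi$ is induced by a chain map $\hat\Phi$ such that:
\begin{itemize}
\item $\langle\hat\Phi\Theta,\Theta'\rangle=0$ if there is no broken $J$--holomorphic curve from $\Theta$ to $\Theta'$;
\item $\langle\hat\Phi\Theta,\Theta'\rangle=1$ if the only such curve is a union of covers of product cylinders.
\end{itemize}
In particular, $\hat\Phi\emptyset=\emptyset$.
\end{theorem}

For a sutured $K$, take $\beta$ non--degenerate and $j_\beta$ generic and \textsl{tailored}. The latter means that, outside $K$, it is the lift of complex structures on $\hat\Sigma_\pm$ that send $\partial_\tau$ to the Reeb field of $\beta_0$ on the ends. Counting curves in $\R\times K^*$ defines complexes $C^E(K)$ \cite{CGHH}. The homology of their union is $ECH(K)$, and $[\emptyset]\in ECH(K)$ is the \textbf{contact class}.

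\begin{theorem}\label{thm:SFH}
$ECH(K)$ is isomorphic to the sutured Floer homology $SFH(-K,-\Gamma)$ \cite[Theorem 1.3]{CGH}. If $K$ is irreducible, this group vanishes when $\Sigma_+$ is compressible \cite[Proposition 9.18]{Ju1}, and it has dimension one only when $(K,\Gamma)$ is a product sutured manifold \cite[Theorem 9.7]{Ju2}.
\end{theorem}

\begin{lemma}\label{lem:ot}
Every overtwisted contact $3$--manifold contains a sutured $K$ with $ECH(K)=0$.
\end{lemma}
\begin{proof}
A ball with three parallel sutures is balanced, so it underlies a sutured contact manifold $K$ \cite{CGHH}. By Theorem \ref{thm:SFH}, $ECH(K)=0$. Since $K^*$ is diffeomorphic to $\R^3$, it has a formal contact embedding in any contact $3$--manifold. If the target is overtwisted, it has a genuine one \cite[Corollary 1.4]{BEM}.
\end{proof}

\subsection{Contact foliations}

A \textbf{contact foliation} $(M,\SF,\xi)$ is a foliation with a distribution $\xi\subset T\SF$ that is contact on each leaf. A leafwise contact form is a $1$--form $\alpha$ on $M$ with $\ker\alpha\cap T\SF=\xi$. The Reeb fields of the leaves then form a vector field $R$ on $M$. Reeb flows are denoted by $\phi_s$.

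A contact form $\alpha$ and a compatible $j$ on a $3$--manifold $N$ define the metric $g=\alpha^2+d\alpha(\cdot,j\cdot)$. They have \textbf{bounded geometry} if $g$ is complete with positive injectivity radius, and the curvature, $\alpha$ and $j$ have bounded covariant derivatives of all orders.

\begin{definition}
$(N,\alpha,j)$ is \textbf{aperiodic} if it has bounded geometry and, for all $0<a<T$,
\[ \inf\{d(x,\phi_s x)\ :\ x\in N,\ a\le |s|\le T\}>0. \]
\end{definition}

This property passes to coverings, and is preserved when $\alpha$ is multiplied by a non--zero constant (with $j$ replaced by $-j$ if the constant is negative).

\begin{lemma}\label{lem:aperiodic}
The following are aperiodic:
\begin{itemize}
\item[a.] any covering of a leaf $\SL$ of a contact foliation of a closed manifold, provided that $\overline\SL$ contains no closed orbit;
\item[b.] any contactisation, with a tailored $j$.
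\end{itemize}
\end{lemma}
\begin{proof}
In case a, choose $j$ globally and extend $g$ to a metric on $M$. Compactness gives bounded geometry. The function $d_M(x,\phi_sx)$ is positive on the compact set $\overline\SL\times\{a\le|s|\le T\}$, and it bounds the distance in the covering from below.

In case b, the ends of $\hat S$ are flat cones. Over a unit disc far out in an end, the structure is that of the Heisenberg group over a unit disc of the plane, and the Heisenberg group is homogeneous and has no closed orbits. Over a compact part of $\hat S$, the Reeb flow acts by isometries, freely, properly and cocompactly.
\end{proof}

\section{Some examples}

\subsection{Tight aspherical leaves that force closed orbits}

\begin{example}
Foliate $\T^4$, with coordinates $(x,y,u,v)$, by the span of $\partial_x$, $\partial_y$ and $\partial_u+\sqrt2\,\partial_v$. Let $\xi$ be the leafwise kernel of $\cos(2\pi u)dx+\sin(2\pi u)dy$. Each leaf is a dense copy of $\T^2\times\R$ covered by the standard tight $\R^3$, so \cite{dPP} does not apply. By Theorem \ref{thm:main}.i, every leafwise contact form for $\xi$ has a closed orbit.
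\end{example}

\subsection{Every contactisation is a leaf of a foliation with no closed orbits}\label{ssec:contactisation}

\begin{proposition}
Let $(S,\mu)$ be a compact connected Liouville surface. There is a contact foliation of a closed $7$--manifold, with a Reeb field without closed orbits, that has the contactisation of $S$ as a leaf.
\end{proposition}
\begin{proof}
Double $S$ and add two handles to the second copy. The resulting closed surface retracts onto $S$. Realise its fundamental group as a Fuchsian group $\Pi\subset PSL_2(\R)$, and let $r:\Pi\to\pi_1(S)\subset\Pi$ be the retraction. Let $\Pi$ act on the space $\R P^3$ of non--zero $2\times2$ matrices up to scale by
\[ g\cdot[A]=[g\,A\,r(g)^{-1}]. \]
The stabiliser of the identity matrix is $\{g=r(g)\}=\pi_1(S)$. Hence the suspension foliation of $B=(\mathbb H^2\times\R P^3)/\Pi$ has a leaf $\ell=\mathbb H^2/\pi_1(S)$, which is diffeomorphic to $\hat S$.

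The non--trivial normal subgroup $\ker r$ contains two hyperbolic elements with no common eigenline. The recurrent points of each one in $\R P^3$ are the matrices whose image is one of its eigenlines. These two sets are disjoint, so there is no invariant probability measure. By Sullivan's theorem \cite{Su}, a foliation of a closed manifold without invariant transverse measures admits an exact $2$--form $d\lambda$ that is positive on the leaves.

On $B\times\T^2$, take the product with an irrational linear foliation, and set $\alpha=dx+\lambda$. The Reeb flow is the irrational flow on $\T^2$, which has no closed orbits. One leaf is $(\ell\times\R,dz+\lambda)$.

Every end of $(\ell,d\lambda)$ has infinite area, so by \cite{GS} we can identify it with $(\hat S,d\mu)$. Write $\lambda=\mu+\eta+dh$, with $\eta$ closed and equal to a constant multiple of $d\vartheta$ on each end, where $\mu=\varrho\,d\vartheta$. The field $d\mu$--dual to $\eta$ is a constant multiple of $\partial_\varrho$ on each end, so it is complete. Its time one map pulls $\mu$ back to $\lambda$ plus an exact form. A change of the coordinate $z$ absorbs the exact form.
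\end{proof}

\subsection{A sharp example. An open half turn with no closed orbits}\label{ssec:sharp}

\begin{proposition}
There is a contact foliation of a closed $5$--manifold, with a Reeb field without closed orbits, that has a leaf contactomorphic to $(\T^2\times(\theta_0,\theta_0+\pi),\ker\alpha_0)$. Each Reeb orbit of this leaf lies in a torus $\T^2\times\{\theta\}$.
\end{proposition}
\begin{proof}
Two independent totally positive units of a totally real cubic field act on its ring of integers as commuting matrices $A,B\in SL_3(\Z)$. Let $v$ be a common eigenvector, with eigenvalues $e^a$ and $e^b$. Then $a/b$ is irrational and $\R v$ injects into $\T^3$. Let $\nu$ be the common eigencovector with $\nu(v)=1$, seen as a $1$--form on $\T^3$. Set
\[ M=(\T^3\times\R^2)/\Z^2,\qquad (m,n)\cdot(p,x,y)=(A^mB^np,\,x+m,\,y+n), \]
foliated by the span of $v,\partial_x,\partial_y$. With $u=ax+by$, the form $\alpha=dx+e^{-u}\nu$ descends to $M$, and
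\[ \alpha\wedge d\alpha=-be^{-u}\,dx\wedge dy\wedge\nu \]
does not vanish on the leaves. The Reeb field $\partial_x-(a/b)\partial_y$ projects to an irrational flow on $\T^2$, so it has no closed orbits.

The leaf through $p=0$ is parametrised by $(x,y,r)\mapsto(re^uv,x,y)$, with $(x,y,r)\in\T^2\times\R$. There $\alpha=dx+dr+r\,du$, and $r$ is constant along the flow. In the coordinates $x'=x+r$, $y'=y-(a/b)r$, we get $\alpha=(1+ar)dx'+br\,dy'$. As $r$ runs over $\R$, this covector turns through an open half turn.
\end{proof}

\section{$J$--holomorphic curves in the symplectisation of an aperiodic manifold}\label{sec:curves}

A curve with little $d\alpha$--area stays close to cylinders over Reeb trajectories. This principle goes back to Hofer \cite{Ho}, and it is used without genus bounds in Taubes' work and in \cite{FH}. We need a local and uniform version, which follows from Stokes' theorem and monotonicity.

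\subsection{Setup}

Endow $\R\times N$ with the metric $dt^2+g$ and the almost complex structure $J_\alpha$ given by $J_\alpha\partial_t=R$ and $J_\alpha|_\xi=j$. A \textbf{curve} in an open set $U\subset\R\times N$ is a proper holomorphic map $C\to U$ from a Riemann surface without boundary, non--constant on every component. Its area form is $dA=dt\wedge\alpha+d\alpha$, and both summands are non--negative on $C$. Its \textbf{energy} is
\[ \mathcal E(C)=\int_Cd\alpha+\sup_{s\in\R}\int_{C\cap\{s\le t\le s+1\}}dt\wedge\alpha . \]
No component of $C$ is compact, because $d(e^t\alpha)$ is exact and positive on $C$.

\subsection{Absence of curves of bounded energy}

\begin{proposition}\label{prop:nocurves}
Let $(N,\alpha,j)$ be aperiodic and $E>0$. There is $\rho=\rho(E)$ such that, for every $P\in\R\times N$, no curve in the ball $B_\rho(P)$ with $\mathcal E\le E$ passes through $P$.
\end{proposition}
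\begin{proof}
Bounded geometry provides $r_0,c_0>0$ and $a\in(0,1)$ with two properties.
\begin{itemize}
\item For $r\le r_0$, a curve in $B_r(P)$ through $P$ has area at least $c_0r^2$ \cite{Si}.
\item For each $x\in N$, the map $\Psi_x(w,z)=\phi_z(\exp_xw)$, $w\in\xi_x$, is an embedding on $\{|w|,|z|\le a\}$. For $r\le a/2$, the image of $\{|w|,|z|\le 2r\}$ contains $B_r(x)$.
\end{itemize}
Set $T=\max(1,18E/c_0)$.

\textsl{Step 1: long flow boxes.} There is $\delta\in(0,a)$ such that every $\Psi_x$ is an embedding on $\{|w|\le\delta,\ |z|\le T\}$. Indeed, suppose $\Psi_x(w,z)=\Psi_x(w',z')$. If $|z-z'|\le a$, then $(w,z)=(w',z')$. Otherwise $d(x,\phi_{z-z'}x)\le(1+L)\delta$, where $L$ is a Lipschitz constant for the flow up to time $2T$. For small $\delta$ this contradicts aperiodicity.

On these boxes, $dw$ and $dz-\alpha$ vanish on $R$ and are bounded uniformly in $x$. Below, $C_1,C_2$ denote constants independent of $x$ and of the curve.

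\textsl{Step 2: a quantum of $d\alpha$--area.} Put $D=T+2$. We find $\epsilon>0$ such that any curve $C$ in $B_D(P)$, through $P$ and with $\mathcal E(C)\le E$, has $\int_Cd\alpha\ge\epsilon$. We may assume $P=(0,x)$.

Write $d\alpha=h\,dA$ on $C$, with $0\le h\le1$. The $\xi$--component of a unit vector tangent to $C$ has norm $\sqrt h$. Hence, inside the box,
\begin{equation}\label{eq:small}
\big|dw|_C\big|\le C_1\sqrt h,\qquad \big|dt\wedge dz|_C-dA\big|\le C_1\sqrt h\,dA .
\end{equation}
Let $r=\min(r_0,\delta/4)$ and $\mathcal Q=(-\tfrac12,\tfrac12)\times(-T,T)$. Choose compactly supported functions $F_1,F_2\ge0$ of $(t,z)\in\mathcal Q$, both with integral $9r^2$, such that
\[ F_1=1\ \text{ on }\{|t|\le r,\ |z|\le2r\},\qquad F_2\le 9r^2/T . \]
Then $(F_1-F_2)\,dt\wedge dz=d\sigma$, with $\sigma$ compactly supported in $\mathcal Q$. Let $\chi(w)\in[0,1]$ be supported in $\{|w|<\delta\}$ and equal to $1$ on $\{|w|\le\delta/2\}$. The form $\chi\sigma$ has compact support in $B_D(P)$, so
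\[ \int_C\chi\,(F_1-F_2)\,dt\wedge dz=-\int_Cd\chi\wedge\sigma . \]
The area of $C\cap\{|t|\le\frac12\}$ is at most $E$, and $\chi F_1=1$ on $B_r(P)$. Monotonicity, \eqref{eq:small} and the Cauchy--Schwarz inequality give
\[ c_0r^2\le\int_C\chi F_1\,dA\le\int_C\chi F_2\,dA+C_2\Big(E\int_Cd\alpha\Big)^{1/2}. \]
The first term on the right is at most $9r^2E/T\le c_0r^2/2$. So $\epsilon=(c_0r^2/2C_2)^2/E$ works.

\textsl{Step 3.} Take an integer $n>E/\epsilon$ and $\rho=3D(n+1)$. If a curve in $B_\rho(P)$ passes through $P$, its component through $P$ is non--compact and proper. It therefore contains points at distances $0,3D,\dots,3Dn$ from $P$. The balls of radius $D$ around them are disjoint and lie in $B_\rho(P)$. If $\mathcal E\le E$, Step 2 gives $\int d\alpha\ge(n+1)\epsilon>E$, a contradiction.
\end{proof}

\subsection{Walls}

\begin{definition}
A \textbf{wall of height} $E$ for $(\gamma,j)$ is a pair $(A,O)$, where $A$ is a compact domain and $O$ a relatively compact open neighbourhood of $\partial A$, such that every curve in $\R\times O$ with $\mathcal E\le E$ misses $\R\times\partial A$. It \textbf{encloses} the subsets of $A\setminus\overline O$.
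\end{definition}

\begin{corollary}\label{cor:walls}
In an open aperiodic manifold, and in a completion $(K^*,\beta,j_\beta)$, every compact set is enclosed by walls of any height.
\end{corollary}
\begin{proof}
In the first case, take $A$ large and let $O$ be the $\rho$--neighbourhood of $\partial A$. In $K^*$, the $\rho$--neighbourhoods of the top and of the bottom meet in a bounded set. So a $\rho$--ball far from $K$ misses one of the two, and it is isomorphic to a ball in the contactisation of $\Sigma_+$ or $\Sigma_-$. These are aperiodic by Lemma \ref{lem:aperiodic}, and the same choice works.
\end{proof}

\begin{lemma}\label{lem:confine}
Let $\lambda_+>\lambda_-$ and $j_\pm$ be as in Theorem \ref{thm:HT}, and let $(A,O)$ be a wall of height $3E$ for $(\gamma,j)$ in $Y$. Assume that, near $\overline O$, we have $j_\pm=j$ and $\lambda_\pm=k_\pm\gamma$ with constants $k_+>k_-\geq1$. Then $\hat\Phi$ can be chosen so that the following holds for every generator $\Theta\subset A$ of $ECC^E(Y,\lambda_+)$.
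\begin{itemize}
\item[a.] The curves counted by $\partial\Theta$ lie over $A$, and $\hat\Phi\Theta$ is a sum of orbit sets in $A$.
\item[b.] If the same assumption holds near all of $A\cup\overline O$, then $\hat\Phi\Theta$ is $\Theta$ plus orbit sets of smaller $\gamma$--action.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $J$ so that the set where the assumption holds lies in a product region, with $f$ decreasing from $1/k_-$ to $1/k_+$. In the coordinate $t$ given by $dt=f\,ds$, the structure $J$ is $J_\gamma$ there.

Let $C$ be the cobordism level of a broken curve from $\Theta$. By Stokes' theorem:
\begin{itemize}
\item the integrals of $d\lambda_+$ over its top end, of the symplectic form over its middle part, and of $d\lambda_-$ over its bottom end add up to at most $E$;
\item the integral of $\lambda_\pm$ over each slice of an end is at most $E$.
\end{itemize}
All these integrands are non--negative. Since $f\le1\le e^s$ on the middle part, there $dt\wedge\gamma+d\gamma\le d(e^s\gamma)$ on $C$. It follows that the part of $C$ over $O$ has $\int d\gamma\le E$, and $\int dt\wedge\gamma\le2E$ on each unit slab. So $C$ misses $\R\times\partial A$. The same bounds hold for symplectisation levels.

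By exactness, each component of each level has a positive end. Descending from the top level, we find that the whole broken curve lies over $A$. This proves a.

In case b, all levels are $J_\gamma$--holomorphic. The $\gamma$--action therefore drops, unless every level has zero $d\gamma$--area. In that case the broken curve is the union of covers of product cylinders over $\Theta$, and Theorem \ref{thm:HT} applies.
\end{proof}

The argument for a also applies in $\R\times K^*$. Consequently, let $(A,O)$ be a wall of height $3E$ in $K^*$ enclosing $K$, and suppose that a closed $(Y,\lambda,j)$ contains a neighbourhood of $A\cup\overline O$ with $(\lambda,j)=(k\beta,j_\beta)$, $k\geq1$. Then
\begin{equation}\label{eq:sub}
C^{E/k}(K)\ \text{ is a subcomplex of }\ ECC^E(Y,\lambda).
\end{equation}

\section{Existence of closed orbits in the closure of a tight leaf}\label{sec:main}

\subsection{Sutured pieces of an aperiodic manifold}

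We compare forms inside an auxiliary closed manifold, as Kutluhan and Sivek do in \cite{KS} to prove invariance of sutured $ECH$. Any compact contact $3$--manifold with boundary embeds in a closed one: the plane field extends to the double through the folding map, and \cite{El} makes the extension contact. The next lemma is a variant of the embedding in \cite{KS}.

\begin{lemma}\label{lem:closing}
Given $E$ and a compact $B\subset K^*$ containing $K$, there is a closed connected $Y$ with a non--degenerate contact form, containing $(B,\beta)$, in which all closed orbits of action less than $E$ lie in $K$.
\end{lemma}
\begin{proof}
Embed $(K_1,\beta)$ in a closed connected $(Y_0,\lambda)$. Glue $(Y_0\setminus K,e^s\lambda)$ to $(K_{s+1},\beta)$ by $\psi_s:K_1\setminus K\to K_{s+1}\setminus K_s$. A closed orbit inside $K_{s+1}$ lies in $K$. Any other one is a closed orbit of $e^s\lambda$ or crosses the collar $K_1\setminus K$, so its action is at least a fixed multiple of $e^s$. Take $s$ large and perturb the form slightly outside $K_{s+1}$.
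\end{proof}

\begin{proposition}\label{prop:ECH}
Let $(N,\alpha,j_\alpha)$ be open and aperiodic, and let $K$ be a sutured contact manifold.
\begin{itemize}
\item[a.] If $K$ has a contact embedding in $N$, then $[\emptyset]\neq0$ in $ECH(K)$.
\item[b.] If $K\subset N\subset K^*$ as contact manifolds, then $[\emptyset]$ spans $ECH(K)$.
\end{itemize}
\end{proposition}
\begin{proof}
Changing the sign of $\alpha$, we assume that the coorientations agree. Fix $E>0$ and write $\mathcal C=C^{E/2}(K)$.

\textsl{Step 1: two walls.} Choose a wall $(A_1,O_1)$ of height $3E$ in $K^*$ enclosing $K$, and set $B_1=A_1\cup\overline{O_1}$. Since $K$ is contactomorphic to $K_s$, we may assume that $N$ contains a neighbourhood of $B_1$. In case b, this amounts to replacing $N$ by $\psi_s(N)\subset K^*$.

Rescale $\alpha$ by a constant so that $\alpha<\beta$ on $B_1$. Then choose a wall $(A_2,O_2)$ of height $3E$ for $(\alpha,j_\alpha)$ enclosing $B_1$, and set $B_2=A_2\cup\overline{O_2}$.

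\textsl{Step 2: factoring through $\alpha$.} Let $Y$ be any closed connected contact manifold containing a neighbourhood of $B_2$. Take contact forms $\lambda_1>\lambda_2$ on $Y$, with complex structures, such that
\[
(\lambda_1,j_1)=\begin{cases}(2\beta,j_\beta)&\text{near }B_1,\\ (2\alpha,j_\alpha)&\text{near }\overline{O_2},\end{cases}
\qquad\quad (\lambda_2,j_2)=(\alpha,j_\alpha)\ \text{ near }B_2 .
\]
Here and below, the data are chosen generically where they are not prescribed. This gives all the genericity required. Indeed, $\alpha$ has no closed orbits, so a closed orbit or finite energy curve confined to the prescribed region belongs to $(\beta,j_\beta)$, which is generic. All the others meet the open set where we may perturb.

By \eqref{eq:sub}, $\mathcal C$ is a subcomplex of $ECC^E(Y,\lambda_1)$. Apply Lemma \ref{lem:confine}.a to $(A_2,O_2)$. The only orbit set of $\lambda_2$ in $A_2$ is the empty one, so
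\begin{equation}\label{eq:kill}
\hat\Phi_{12}(\mathcal C)\subset\F\,\emptyset .
\end{equation}
If $\partial x=\emptyset$ with $x\in\mathcal C$, then $\emptyset=\hat\Phi_{12}\partial x=\partial\hat\Phi_{12}x=0$, which is absurd. As $E$ is arbitrary, this proves a.

\textsl{Step 3: returning to $\beta$.} In case b we have $B_2\subset K^*$, and we make a special choice of $Y$. Fix $c\in(0,\frac12)$ with $2c\beta<\alpha$ on $B_2$. Take a wall of height $3E/c$ in $K^*$ enclosing $B_2$. By Lemma \ref{lem:closing} there is a closed $(Y,\lambda_0,j_0)$ containing a neighbourhood of this wall and of everything it encloses, with $(\lambda_0,j_0)=(2\beta,j_\beta)$ there, and with all closed orbits of action less than $E/c$ in $K$. Put $(\lambda_4,j_4)=(c\lambda_0,j_0)$. By \eqref{eq:sub},
\[ ECC^E(Y,\lambda_0)=\mathcal C,\qquad ECC^E(Y,\lambda_4)=C^{E/2c}(K). \]
Choose $\lambda_1>\lambda_2>\lambda_4$ as in Step 2. Choose also $(\lambda_3,j_3)$, equal to $(\beta,j_\beta)$ near $B_1$, with $\lambda_4<\lambda_3<\min(\lambda_0,\lambda_1)$. These inequalities hold where the forms are prescribed, so a partition of unity provides the extensions.

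For $i=0,1,3,4$, the complex $ECC^E(Y,\lambda_i)$ contains $\mathcal C$. Let $I_i\subset ECH^E(Y,\lambda_i)$ be the image of its homology. Apply Lemma \ref{lem:confine}.b to the pairs $(\lambda_0,\lambda_3)$ and $(\lambda_1,\lambda_3)$, with $\gamma=\beta$ and the wall $(A_1,O_1)$. Apply it also to $(\lambda_0,\lambda_4)$, with $\gamma=\lambda_4$, $A=Y$ and $O=\varnothing$. In each case the chain map restricts to a unitriangular, hence bijective, map $\mathcal C\to\mathcal C$. Therefore
\[ \Phi_{03}I_0=I_3=\Phi_{13}I_1,\qquad \Phi_{04}I_0=I_4 . \]
By composition and \eqref{eq:kill},
\[ I_4=\Phi_{34}\Phi_{03}I_0=\Phi_{34}\Phi_{13}I_1=\Phi_{24}\Phi_{12}I_1\subset\F\,[\emptyset]. \]
So every cycle in $C^{E/2}(K)$ is homologous in $C^{E/2c}(K)$ to a multiple of $\emptyset$. As $E$ is arbitrary, this proves b.
\end{proof}

\subsection{A family of discs from half torsion}

The standard $\T^3$ is Stein fillable and contains half torsion, so we cannot argue through a filling obstruction. Instead we make a symplectic cut \cite{Le}, akin to the handle attachments along Giroux domains in \cite{MNW}. We then count discs on a Lagrangian torus, following Gromov \cite{Gr}.

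\begin{proposition}\label{prop:torsion}
An aperiodic $(N,\alpha,j)$ cannot contain the domain $G$ of Lemma \ref{lem:torsion} in such a way that $dy$ extends to a closed $1$--form $\eta$ on $N$.
\end{proposition}
\begin{proof}
Suppose it does. Up to sign, $\alpha=f\alpha_0$ on $G$ with $f>0$. Over $G$ we have
\[ e^t\alpha=p\,dx+q\,dy,\qquad (p,q)=e^tf\,(\cos\theta,\sin\theta), \]
and $(x,y,p,q)$ are coordinates. The part over $\{0<\theta<\pi\}$ is the whole half space $\{q>0\}$. Fix $Q>\max f$, let $\rho=\rho(2Q)$ be given by Proposition \ref{prop:nocurves}, and fix $0<q_0<e^{-2\rho}\min f$. Then
\[ \Lambda=\{p=0,\ q=q_0\}\subset\{t<-2\rho\},\qquad \{q\ge Q\}\subset\{t>0\}, \]
and $\Lambda$ is a Lagrangian torus.

\textsl{Step 1: the manifold $X$.} Remove $\{q>Q\}$ from $\R\times N$ and collapse the $y$--circles of $\{q=Q\}$. With $w=\sqrt{(Q-q)/\pi}\,e^{-2\pi iy}$, the region $\{0<q\le Q\}$ becomes the symplectic product
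\[ T^*\mathbb S^1\times\{\pi|w|^2<Q\}. \]
The symplectic form $\omega$ has the global primitive $\lambda=e^t\alpha-Q\eta$. On the product this reads $p\,dx+\frac12|w|^2d\arg w$, which is smooth across $\{w=0\}$.

Let $\alpha_1$ be a contact form for $\xi$ equal to $\alpha$ outside $G$ and to $\alpha_0$ on $G'=\T^2\times[-\frac\varepsilon2,\pi+\frac\varepsilon2]$. For $\kappa$ large, let $X$ be the part of the cut manifold where $e^t\alpha\le\kappa\alpha_1$. Over $G'$, this condition is $p^2+q^2\le\kappa^2$. Take a cut--off $\chi(\theta)$ supported inside $G'$ and equal to $1$ near $[0,\pi]$, and set
\[ \xi'=\ker\big((e^t\alpha-Q\chi\,dy)|_{\partial X}\big). \]
Where $\chi=1$, the defining form is $\lambda$, whose Liouville field $p\partial_p+(q-Q)\partial_q$ points out of $X$. Elsewhere, the form divided by $\kappa$ is $C^1$--close to $\alpha_1$. So $\xi'$ is a positive contact structure and $\omega|_{\xi'}>0$.

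Let $\mathcal J$ be the path connected space of compatible almost complex structures on $X$ that preserve $\xi'$ and equal $J_\alpha$ outside a compact set. For each of them $\partial X$ is strictly pseudoconvex, so no holomorphic disc touches it at an interior point \cite{McD}.

For $J\in\mathcal J$, consider $J$--holomorphic discs with boundary on $\Lambda$ that are homotopic to $\{pt\}\times\{\pi|w|^2\le Q-q_0\}$. Let $\mathcal M(J)$ be the space of such discs with one marked boundary point, up to reparametrisation. They have Maslov index $2$ and area $a=Q-q_0$. Since $\lambda|_\Lambda=-a\,dy$, every disc on $\Lambda$ has area in $a\Z$, and spheres have area zero. Hence no bubbling can occur, and the discs in $\mathcal M(J)$ are simple \cite{La}.

\textsl{Step 2: compactness.} Consider a compact path in $\mathcal J$, equal to $J_\alpha$ outside a compact set $Z$ that contains $\Lambda$ and $X\cap\{w=0\}$. Choose $t_0<0$ with $Z\subset\{t>t_0\}$. For a disc $u$, let $\ell(s)\geq0$ be the integral of $\alpha$ over the slice $u^{-1}(t=s)$.

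For $s\le t_0$, Stokes' theorem shows that $\ell(s)$ is the $d\alpha$--area of $u$ below $s$, and that $e^s\ell(s)\le Q$. In particular $\ell$ is non--decreasing there. Above $t_0$ and outside $Z$, we have $dA=e^{-t}\omega\le e^{-t_0}\omega$. So the part of $u$ outside $Z$ has energy at most $3e^{-t_0}Q$. By Proposition \ref{prop:nocurves}, $u$ stays within a fixed distance of $Z$. Gromov compactness now shows that the moduli space over the path is compact.

\textsl{Step 3: the standard discs.} Let $\varphi=p^2/2+|w|^2/4$ on the product region, and fix $b$ with $a/4\pi<b<Q/4\pi$. For $\kappa$ large, $\mathcal B=\{\varphi\le b\}$ is a compact neighbourhood of $\Lambda$ in the interior of $X$. Take $J_0\in\mathcal J$ equal near $\mathcal B$ to the product structure, with $J_0\partial_p=\partial_x$. There $\lambda=-d\varphi\circ J_0$.

Every $u\in\mathcal M(J_0)$ stays in $\mathcal B$, by the argument of \cite[Lemma 7.2]{AS}. Indeed, after decreasing $b$ slightly, the part $S$ of $u$ outside $\mathcal B$ is a compact surface with boundary on $\partial\mathcal B$. If it were non--empty, we would get
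\[ 0<\int_Su^*\omega=-\int_{\partial S}d(\varphi\circ u)\circ i\le0 . \]
Thus the $T^*\mathbb S^1$--component of $u$ is a disc with boundary on the zero section, hence constant, and the $w$--component is a biholomorphism onto a round disc. These discs are regular, since the linearised problem splits into line bundles of Maslov indices $0$ and $2$. Evaluation at the marked point is a diffeomorphism $\mathcal M(J_0)\to\Lambda$.

It follows that $\mathcal M(J)\neq\varnothing$ for every $J\in\mathcal J$. Otherwise, a generic path from $J_0$ to $J$ would yield a compact $3$--manifold with boundary $\mathcal M(J_0)$ over which this diffeomorphism extends. This is impossible for a map of odd degree.

\textsl{Step 4: the contradiction.} Take $J_1\in\mathcal J$ equal to $J_\alpha$ on $\{t\le0\}$, and $u\in\mathcal M(J_1)$. The integral of $\eta$ over its boundary is $-1$, so $u$ meets $\{w=0\}\subset\{t>0\}$. Its boundary lies in $\{t<-2\rho\}$, so it passes through a point $P$ with $t=-\rho$.

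On $(-2\rho,0)$ the function $\ell$ is non--decreasing, its increments being $d\alpha$--areas. By Stokes' theorem, $e^s\ell(s)-q_0$ is the symplectic area of $u$ below $s$, which is at most $a$. Letting $s\to0$ gives $\ell\le Q$ on this interval. So the part of $u$ in $B_\rho(P)$ is a curve through $P$ with energy at most $2Q$. This contradicts Proposition \ref{prop:nocurves}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that $\overline\SL$ contains no closed orbit. Then $N$ is aperiodic by Lemma \ref{lem:aperiodic}, and it is open by \cite{Tau}. We show that all three conditions fail.

Proposition \ref{prop:ECH}.a excludes ii. By Lemma \ref{lem:ot}, $N$ is therefore tight.

Suppose that i holds. By Lemma \ref{lem:torsion}, $N$ contains $G$ and $\pi_1(G)$ injects. Then $G$ lifts to the covering $N'$ of $N$ with fundamental group $\pi_1(G)$, which is again aperiodic. The restriction $H^1(N';\R)\to H^1(G;\R)$ is an isomorphism, so $dy$ extends to a closed form on $N'$. This contradicts Proposition \ref{prop:torsion}.

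Finally, suppose that $N$ is of finite type, $N=K^*$. By Proposition \ref{prop:ECH}, $ECH(K)$ has dimension one. By the second criterion of \cite{dPP}, $\pi_2(K)=\pi_2(\SL)=0$, so $K$ is irreducible by the Poincar\'e conjecture. Theorem \ref{thm:SFH} shows that $(K,\Gamma)$ is a product $\Sigma_+\times[-1,1]$. Such a manifold is cut into a ball by discs meeting the sutures twice, so the vertically invariant structure is its only tight contact structure (compare \cite[Theorem 6.1]{CGH}). Hence $N$ is contactomorphic to the contactisation of $\Sigma_+$, and iii fails.
\end{proof}

\begin{remark}
Proposition \ref{prop:ECH}.b allows $N$ to be any open set with $K\subset N\subset K^*$. If $N$ is irreducible, then so is $K^*$, and hence $K$. The proof above therefore also gives a closed orbit for all such $N$, whatever their topology, as soon as $(K,\Gamma)$ is not a product.
\end{remark}

\begin{remark}
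We have not classified the leaves of infinite type that can occur without closed orbits. The end of the leaf in Subsection \ref{ssec:sharp} is toric, with an irrational limiting slope. Can the complement of a non--trivial knot, with an end of this kind, be such a leaf?
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} M. Abouzaid, P. Seidel. \emph{An open string analogue of Viterbo functoriality.} Geom. Topol. 14 (2010).

\bibitem{Bae} Y. Bae. \emph{An overtwisted disk in a virtual contact structure and the Weinstein conjecture.} arXiv:1402.3893.

\bibitem{BWZ} Y. Bae, K. Wiegand, K. Zehmisch. \emph{Periodic orbits in virtually contact structures.} arXiv:1705.02208.

\bibitem{BEM} M. S. Borman, Y. Eliashberg, E. Murphy. \emph{Existence and classification of overtwisted contact structures in all dimensions.} Acta Math. 215 (2015).

\bibitem{CGH} V. Colin, P. Ghiggini, K. Honda. \emph{Sutured Heegaard Floer and embedded contact homologies are isomorphic.} arXiv:2403.16492.

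\bibitem{CGHH} V. Colin, P. Ghiggini, K. Honda, M. Hutchings. \emph{Sutures and contact homology I.} Geom. Topol. 15 (2011).

\bibitem{dPP} \'A. del Pino, F. Presas. \emph{The foliated Weinstein conjecture.} Int. Math. Res. Not. (2018).

\bibitem{El} Y. Eliashberg. \emph{Classification of overtwisted contact structures on $3$--manifolds.} Invent. Math. 98 (1989).

\bibitem{FH} J. Fish, H. Hofer. \emph{Feral curves and minimal sets.} Ann. of Math. 197 (2023).

\bibitem{Gi} E. Giroux. \emph{Convexit\'e en topologie de contact.} Comment. Math. Helv. 66 (1991).

\bibitem{GS} R. Greene, K. Shiohama. \emph{Diffeomorphisms and volume--preserving embeddings of noncompact manifolds.} Trans. Amer. Math. Soc. 255 (1979).

\bibitem{Gr} M. Gromov. \emph{Pseudo holomorphic curves in symplectic manifolds.} Invent. Math. 82 (1985).

\bibitem{Ho} H. Hofer. \emph{Pseudoholomorphic curves in symplectizations with applications to the Weinstein conjecture in dimension three.} Invent. Math. 114 (1993).

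\bibitem{HT} M. Hutchings, C. H. Taubes. \emph{Proof of the Arnold chord conjecture in three dimensions II.} Geom. Topol. 17 (2013).

\bibitem{Ju1} A. Juh\'asz. \emph{Holomorphic discs and sutured manifolds.} Algebr. Geom. Topol. 6 (2006).

\bibitem{Ju2} A. Juh\'asz. \emph{Floer homology and surface decompositions.} Geom. Topol. 12 (2008).

\bibitem{KS} \c C. Kutluhan, S. Sivek, with an appendix by C. H. Taubes. \emph{Sutured ECH is a natural invariant.} arXiv:1312.3600.

\bibitem{La} L. Lazzarini. \emph{Relative frames on $J$--holomorphic curves.} J. Fixed Point Theory Appl. 9 (2011).

\bibitem{Le} E. Lerman. \emph{Symplectic cuts.} Math. Res. Lett. 2 (1995).

\bibitem{MNW} P. Massot, K. Niederkr\"uger, C. Wendl. \emph{Weak and strong fillability of higher dimensional contact manifolds.} Invent. Math. 192 (2013).

\bibitem{McD} D. McDuff. \emph{Symplectic manifolds with contact type boundaries.} Invent. Math. 103 (1991).

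\bibitem{MO} E. Miranda, C. Oms. \emph{The singular Weinstein conjecture.} arXiv:2005.09568.

\bibitem{Si} J.-C. Sikorav. \emph{Some properties of holomorphic curves in almost complex manifolds.} In Holomorphic curves in symplectic geometry, Progr. Math. 117 (1994).

\bibitem{Su} D. Sullivan. \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds.} Invent. Math. 36 (1976).

\bibitem{Tau} C. H. Taubes. \emph{The Seiberg--Witten equations and the Weinstein conjecture.} Geom. Topol. 11 (2007).

\bibitem{Wei} A. Weinstein. \emph{On the hypotheses of Rabinowitz' periodic orbit theorems.} J. Differential Equations 33 (1979).

\end{thebibliography}

\end{document}
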